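\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{them}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}{Definition}[section]
\newtheorem{rem}{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{\textbf{The Smith Normal Form of the Orthogonal Matrix between Generalized Cospectral Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
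\maketitle

\begin{abstract}
Let $G$ and $H$ be graphs on $n$ vertices whose adjacency matrices are conjugate by a regular rational orthogonal matrix $Q$. Qiu, Wang, Wang and Zhang, and later Wang, Luo and Wang, bounded the level of $Q$ in terms of the walk-matrix $W(G)$, under assumptions on its rank modulo a prime. The level is the first of $\lfloor n/2\rfloor$ integers $\ell_1,\ell_2,\ldots$ which determine the Smith Normal Form of $Q$. In this paper we bound all of them, with no assumption on the graphs. We show that $2\ell_k$ divides the $k$-th last invariant factor of the matrix obtained by stacking $W(G)$ on $W(H)$. Hence the cokernel of $W(G)$ maps onto an extension of $\bigoplus\Z/\ell_k$ by $\bigoplus\Z/2\ell_k$. Conversely, we construct generalized cospectral graphs whose walk-matrix has any prescribed Smith Normal Form at a given odd prime $p$. For every such form and every $k<p$, this determines the largest possible powers of $p$ in $\ell_k$ and in $\ell_1\cdots\ell_k$.
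\end{abstract}

\noindent\textbf{Key Words:} Graph spectra; Generalized cospectral graphs; Walk-matrix; Smith Normal Form; Pfaffian.\\
\noindent\textbf{AMS Classification}: 05C50

\section{Introduction}

Two graphs are \emph{generalized cospectral} if they have the same spectrum and so do their complements. A graph is \emph{determined by its generalized spectrum} (DGS) if it is isomorphic to all graphs that are generalized cospectral with it. Xiang~\cite{Xiang} has recently proved that almost all graphs are DGS. For an individual graph, the main tools are arithmetic.

Let $G$ have $n$ vertices and adjacency matrix $A=A(G)$, and let $e$ be the all-one vector. The \emph{walk-matrix} of $G$ is $W(G)=[e,Ae,\ldots,A^{n-1}e]$. We write $d_1\mid d_2\mid\cdots\mid d_n$ for its invariant factors, and call $G$ \emph{controllable} if $d_n\ne0$. If $G$ is controllable and $H$ is generalized cospectral with $G$, then $A(H)=Q^{\T}AQ$ for a unique rational orthogonal matrix $Q$ which is \emph{regular}, that is, $Qe=e$; see~\cite{JN,WX}. The \emph{level} $\ell$ of $Q$ is the least common denominator of its entries. Wang~\cite{Wang13,Wang17} showed that $\ell=1$, so that $G$ is DGS, when $2^{-\lfloor n/2\rfloor}\det W(G)$ is odd and square-free. This was strengthened as follows.

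\begin{them}[Qiu, Wang, Wang and Zhang~\cite{QWWZ}]\label{QWWZ}
Let $G$ be controllable. If $p$ is an odd prime and $\rank_pW(G)=n-1$, then $\ell\mid d_n/p$. If $\rank_2W(G)=\lceil n/2\rceil$, then $\ell\mid d_n/2$.
\end{them}

Here $\rank_p$ is the rank over $\F_p$. The authors of~\cite{QWWZ} asked what happens for other ranks, and expected the assumption at $2$ to be unnecessary. Their method was developed further in~\cite{WWZ,WTW}. The first assertion was recently improved as follows, where $v_p$ is the $p$-adic valuation.

\begin{them}[Wang, Luo and Wang~\cite{WLW}]\label{WLW}
Let $G$ be controllable. If $p$ is an odd prime and $\rank_pW(G)=n-1$, then $2v_p(\ell)\le v_p(d_n)$.
\end{them}

For arbitrary rank and odd $p$, it is conjectured in~\cite{WLW} that $2v_p(\ell)\le v_p(d_{n-1}d_n)$.

When $\rank_pW(G)<n-1$, the level may carry only a small part of the information about $Q$ at $p$. The Smith Normal Form of $Q$ is described by integers $\ell=\ell_1,\ell_2,\ldots,\ell_{\lfloor n/2\rfloor}$, and the product of all of them is the index of $\Z^n\cap Q\Z^n$ in $\Z^n$. In this paper we bound the whole sequence, at all primes and for all graphs, controllable or not; see Theorem~\ref{Main}. For example,
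\[
2\ell_k^2\mid d_{n+1-a}\,d_{n+1-b}\quad(a+b=2k+1),\qquad
2^{\lfloor n/2\rfloor}\,[\Z^n:\Z^n\cap Q\Z^n]^2\mid\det W(G).
\]
The case $k=1$ contains the two theorems and the two conjectures above. We also prove a converse, Theorem~\ref{Real}, which constructs simple graphs with prescribed data. It shows that our bound on $\ell_k$ is attained for \emph{every} Smith Normal Form at every odd prime $p>k$.

The starting point is the idea of~\cite{QWWZ} that $W(G)$ and $W(H)$ should have common null vectors modulo $p$. We show that they have $k$ independent common null vectors modulo $2\ell_k$. As in~\cite{VW1,Xiang}, we work over a polynomial ring whose variable acts as $A$.

Section 2 contains the preliminaries and the statements. Theorem~\ref{Main} is proved in Section 3 and Theorem~\ref{Real} in Section 4. The example in Section 5 shows that the necessary condition of Theorem~\ref{Main} is not always sufficient. Section 6 lists what remains open.

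\section{Preliminaries and main results}
\subsection{Preliminaries}

Graphs are simple unless they are called weighted. We put $h=\lfloor n/2\rfloor$ and $J=ee^{\T}$, and write $e_1,e_2,\ldots$ for the standard basis vectors and $\Z_p$ for the $p$-adic integers. Let $\mathcal{Q}(G)$ be the set of regular rational orthogonal matrices $Q$ for which $Q^{\T}A(G)Q$ is the adjacency matrix of a graph. We abbreviate Smith Normal Form to SNF. Invariant factors may be zero, and every integer divides zero.

A nonsingular rational matrix has a unique SNF $\diag(s_1,\ldots,s_n)$, in which the $s_i$ are positive rationals and $s_{i+1}/s_i\in\Z$. If $Q$ is orthogonal, then $Q^{-1}=Q^{\T}$ has the same SNF as $Q$, so $s_is_{n+1-i}=1$. This symmetry also appears in~\cite{VW2}. For $k\le h$, the number $s_{n+1-k}^2=s_{n+1-k}/s_k$ is an integer, and hence so is $s_{n+1-k}$.

\begin{Defi}
For $1\le k\le h$, the \emph{$k$-th level} of $Q$ is $\ell_k=s_{n+1-k}$. For $k>h$ we put $\ell_k=1$.
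\end{Defi}

Thus $\ell_1$ is the level, $\ell_{k+1}\mid\ell_k$, and
\[
T(Q):=\Z^n/(\Z^n\cap Q\Z^n)\cong\Z/\ell_1\oplus\cdots\oplus\Z/\ell_h .
\]

\begin{Defi}
The \emph{joint walk-matrix} of $G$ and $H$ is the $2n\times n$ matrix $W(G,H)=\begin{pmatrix}W(G)\\ W(H)\end{pmatrix}$. Its invariant factors are denoted by $\delta_1\mid\cdots\mid\delta_n$.
\end{Defi}

\begin{lemma}\label{stack}
Let $Q\in\mathcal{Q}(G)$ and $A(H)=Q^{\T}A(G)Q$. Then $W(G)=PW_0$ for square integral matrices $P$ and $W_0$, where $P\Z^n=\Z^n\cap Q\Z^n$ and $W_0$ has the invariant factors $\delta_1,\ldots,\delta_n$. In particular, $P\Z^n/W(G)\Z^n\cong\bigoplus_i\Z/\delta_i$ is a subgroup of $\coker W(G)$ with quotient $T(Q)$.
\end{lemma}
\begin{proof}
Let the columns of $P$ be a basis of $\Z^n\cap Q\Z^n$. Since $W(G)=QW(H)$, the matrix $W_0=P^{-1}W(G)$ is integral, and $W(G,H)=\binom{P}{Q^{\T}P}W_0$. If $v$ is rational and both $Pv$ and $Q^{\T}Pv$ are integral, then $Pv\in\Z^n\cap Q\Z^n$, so $v$ is integral. Hence $\binom{P}{Q^{\T}P}$ can be completed to a unimodular matrix, and the lemma follows.
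\end{proof}

A finitely generated abelian group $E$ has \emph{$p$-type} $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ if $E\otimes\Z_p\cong\bigoplus_i\Z_p/p^{\lambda_i}$. Here $p^\infty=0$, and the sequence is padded with zeros. For $j\geq 1$, we have $\lambda_i\ge j$ exactly when $p^{j-1}(E\otimes\Z_p)$ needs at least $i$ generators. So \emph{no $\lambda_i$ increases on passing to a subgroup or a quotient}. The $p$-type of a graph $G$ is that of $\coker W(G)$, namely $\lambda_i=v_p(d_{n+1-i})$ for $i\le n$.

We need two of Horn's inequalities (see~\cite{Fulton}), and include their short proofs.

\begin{lemma}\label{horn}
Let $K$ be a subgroup of a finite abelian group $E$, and let $E$, $K$, $E/K$ have $p$-types $\lambda$, $\sigma$, $\tau$. Then
\[
\lambda_a+\lambda_{2k+1-a}\ge\sigma_k+\tau_k\quad(1\le a\le k),\qquad \sum_{i=1}^{2k}\lambda_i\ge\sum_{i=1}^k(\sigma_i+\tau_i).
\]
\end{lemma}
\begin{proof}
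We may assume that $E$ is a $p$-group. We may also replace $E$ by a subgroup containing $K$, and factor out a subgroup of $K$. For the second inequality, reduce in this way to $\sigma_{k+1}=\tau_{k+1}=0$. Then $E$ has at most $2k$ generators, and equality holds.

For the first, reduce to $K\cong(\Z/p^s)^k$ and $E/K\cong(\Z/p^t)^k$, where $s=\sigma_k$ and $t=\tau_k$. Then $E\cong\coker\left(\begin{smallmatrix}p^sI&Y\\ O&p^tI\end{smallmatrix}\right)$, and $Y$ may be taken in SNF. So $E$ is a direct sum of $k$ groups of order $p^{s+t}$, each with at most two generators. The multiset $\{\lambda_1,\ldots,\lambda_{2k}\}$ is therefore invariant under $j\mapsto s+t-j$, which gives $\lambda_a+\lambda_{2k+1-a}=s+t$.
\end{proof}

Finally, we recall Cayley's identities for Pfaffians; see e.g.~\cite{Knuth}. If $Z$ is alternating of even order, then there is a matrix $Z^\sharp$, whose entries are integral polynomials in those of $Z$, with
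\begin{equation}\label{pf1}
ZZ^\sharp=\Pf(Z)I,\qquad \adj Z=\Pf(Z)Z^\sharp .
\end{equation}
If $\Omega$ is alternating of odd order and $w$ is the vector of its signed maximal sub-Pfaffians, then for every column $\eps$,
\begin{equation}\label{pf2}
\adj\Omega=ww^{\T},\qquad w^{\T}\eps=\pm\Pf\begin{pmatrix}\Omega&\eps\\-\eps^{\T}&0\end{pmatrix}.
\end{equation}

\subsection{Main Results}

\begin{them}\label{Main}
Let $G$ be any graph on $n\ge2$ vertices, let $Q\in\mathcal{Q}(G)$ have levels $\ell_1,\ldots,\ell_h$, and let $A(H)=Q^{\T}A(G)Q$. Then:\\
\textup{(i)} $2\ell_k\mid\delta_{n+1-k}$ for $k=1,\ldots,h$;\\
\textup{(ii)} $\coker W(G)$ has a quotient $E$ with a subgroup $K$ such that
\[
K\cong\bigoplus_{k=1}^h\Z/2\ell_k\qquad\text{and}\qquad E/K\cong\bigoplus_{k=1}^h\Z/\ell_k .
\]
\end{them}

\begin{Cor}\label{bounds}
For every graph $G$, every $Q\in\mathcal{Q}(G)$ and $1\le k\le h$, we have:\\
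\textup{(a)} $2\ell_k^2\mid d_{n+1-a}\,d_{n+1-b}$ for all positive integers $a,b$ with $a+b=2k+1$;\\
\textup{(b)} $2^k(\ell_1\cdots\ell_k)^2\mid d_{n-2k+1}\cdots d_n$;\\
\textup{(c)} $2^{h-k+1}(\ell_k\cdots\ell_h)^2\mid d_1\cdots d_{n-k+1}$.\\
If $\rank_2W(G)=\lceil n/2\rceil$, then \textup{(a)} and \textup{(b)} also hold with the factors $2$ and $2^k$ deleted and each $d_i$ replaced by $d_i/\gcd(d_i,2)$. In particular, $4\ell_1^2\mid d_{n-1}d_n$ in this case, provided $n\ge4$.
\end{Cor}
\begin{proof}
Parts (a) and (b) follow from Theorem~\ref{Main}~(ii) and Lemma~\ref{horn}. For (c), apply the Cauchy--Binet formula to the minors of order $n-k+1$ of $W(G)=PW_0$. Those of $P$ are divisible by $\prod_{i=k}^h\ell_i$, and by Theorem~\ref{Main}~(i) those of $W_0$ are divisible by $\prod_{i=k}^h2\ell_i$.

If $\rank_2W(G)=\lceil n/2\rceil$, then the $2$-part of $E$ has at most $h$ cyclic factors, while that of $K$ has exactly $h$. So $K$ contains all elements of order $2$ in $E$. It follows that $2E/2K\cong E/K\cong2K$. Now apply Lemma~\ref{horn} to $2E$, which is a quotient of $2\coker W(G)$.
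\end{proof}

By Theorem~\ref{Main}~(ii), we have $2\ell\mid d_n$ for every graph. The case $k=1$ of (a) gives the conjecture of~\cite{WLW}. Theorems~\ref{QWWZ} and~\ref{WLW} follow from these two facts. Our second theorem goes in the opposite direction.

\begin{them}\label{Real}
\textup{(i)} Let $p$ be an odd prime, let $\lambda$ be a partition padded with zeros, and let $k\ge0$. Let $a_1,b_1,\ldots,a_k,b_k$ be distinct indices, and let $t_1,\ldots,t_k$ be positive integers with $2t_i\le\lambda_{a_i}+\lambda_{b_i}$. Suppose that $p>k$, or that $p=k$ and $\lambda$ vanishes at all other indices. Then there are a controllable graph $G$ of $p$-type $\lambda$ and a matrix $Q\in\mathcal{Q}(G)$ with $T(Q)\cong\bigoplus_i\Z/p^{t_i}$.

\textup{(ii)} Let $a\ge b\ge1$. If $t=\lfloor(a+b-1)/2\rfloor$ is positive, then there are a controllable graph $G$ with $v_2(d_n)=a$ and $v_2(d_{n-1})=b$, and a matrix $Q\in\mathcal{Q}(G)$ of level $2^t$. The same holds for $t=\lfloor(a+b)/2\rfloor-1$, if this is positive, with the additional property $\rank_2W(G)=\lceil n/2\rceil$.
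\end{them}

By (ii), neither bound on $v_2(\ell)$ in Corollary~\ref{bounds} can be lowered as a function of $v_2(d_{n-1})$ and $v_2(d_n)$. At odd primes we obtain the exact answer in terms of the whole SNF.

\begin{Cor}\label{exact}
Let $p$ be an odd prime, let $1\le k<p$, and let $\lambda$ be any partition. As $G$ ranges over the graphs of $p$-type $\lambda$ and $Q$ over $\mathcal{Q}(G)$,
\[
\max v_p(\ell_k)=\min_{1\le a\le k}\Big\lfloor\frac{\lambda_a+\lambda_{2k+1-a}}2\Big\rfloor,\qquad
\max v_p(\ell_1\cdots\ell_k)=\Big\lfloor\frac{\lambda_1+\cdots+\lambda_{2k}}2\Big\rfloor .
\]
\end{Cor}
\begin{proof}
The upper bounds come from Corollary~\ref{bounds}. For the lower bounds, split $\{1,\ldots,2k\}$ into pairs $\{a_i,b_i\}$, put $t_i=\lfloor(\lambda_{a_i}+\lambda_{b_i})/2\rfloor$, and apply Theorem~\ref{Real}~(i) to the pairs with $t_i>0$. For the first formula, pair $a$ with $2k+1-a$. For the second, choose the pairs so that at most one sum $\lambda_{a_i}+\lambda_{b_i}$ is odd.
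\end{proof}

\section{Proof of Theorem~\ref{Main}}

Part (ii) follows from part (i) and Lemma~\ref{stack}: factor out the kernel of a surjection from $\bigoplus_i\Z/\delta_i$ onto $\bigoplus_k\Z/2\ell_k$. It remains to prove (i).

\subsection{Main ideas}

Write $A=A(G)$ and $B=A(H)$, and let $\sum_jc_jx^j$ be their common characteristic polynomial. Then $\adj(xI-A)e=\sum_{i,j\ge0}c_{i+j+1}x^jA^ie$, and similarly for $B$. So the coefficient vectors of the $2n$ entries of $\adj(xI-A)e$ and $\adj(xI-B)e$ are the rows of the product of $W(G,H)$ with the unimodular matrix $(c_{i+j+1})_{0\le i,j<n}$. Let $\Lambda$ be the additive group generated by these $2n$ polynomials. The polynomials of degree less than $n$, taken modulo $\Lambda$, thus form the group $\bigoplus_i\Z/\delta_i$. We shall prove that
\begin{equation}\label{key}
f\in\Lambda,\quad \deg f<k\le h\quad\Longrightarrow\quad f\equiv0\pmod{2\ell_k}.
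\end{equation}
Then the subgroup generated by $1,x,\ldots,x^{k-1}$ maps onto $(\Z/2\ell_k)^k$, and so $2\ell_k\mid\delta_{n+1-k}$.

We prove \eqref{key} one prime at a time, by placing the polynomials of both graphs in a single ideal $F$ of $\Z_p[x]$ whose elements of low degree are highly divisible. For $p=2$, a Pfaffian supplies the additional factor $2$.

Fix any prime $p$. Put $\tau_i=v_p(\ell_i)$, let $m$ be the number of positive $\tau_i$, and set
\[
D=\diag(p^{\tau_1},\ldots,p^{\tau_m}),\qquad \Delta=\diag(D^{-1},D,I_{n-2m}).
\]
The SNF of $Q$ gives $U,V\in GL_n(\Z_p)$ with $QV=U\Delta$. Define
\begin{align*}
M&=U^{\T}(xI-xJ-A)U,& \eps&=U^{\T}e,\\
M'&=V^{\T}(xI-xJ-B)V=\Delta M\Delta,& \eps'&=V^{\T}e=\Delta\eps .
\end{align*}
All four have entries in $\Z_p[x]$. The matrices $M$ and $M'$ are symmetric with even diagonal, because $xI-xJ-A$ and $xI-xJ-B$ have zero diagonal. By column operations,
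\[
v^{\T}\adj(xI-A)e=-\det\begin{pmatrix}xI-A&e\\v^{\T}&0\end{pmatrix}=-\det\begin{pmatrix}xI-xJ-A&e\\v^{\T}&0\end{pmatrix}.
\]
Hence $\Lambda$ lies in the $\Z_p$-span of the polynomials
\[
g_v=\det\begin{pmatrix}M&\eps\\v^{\T}&0\end{pmatrix},\qquad g'_v=\det\begin{pmatrix}M'&\eps'\\v^{\T}&0\end{pmatrix}\qquad(v\in\Z_p^n).
\]

Partition all matrices according to the three blocks of $\Delta$, and put $Y=M_{12}$ and $Y'=M'_{21}=DY^{\T}D^{-1}$. The first block row of $[M,\eps]$ and the second block row of $[M',\eps']$ are, respectively,
\begin{equation}\label{rows}
[\,DM'_{11}D,\ Y,\ DM'_{13},\ D\eps'_1\,]\qquad\text{and}\qquad[\,Y',\ DM_{22}D,\ DM_{23},\ D\eps_2\,].
\end{equation}
Write $Y=xY_1+Y_0$. The coefficient of $x$ in $M$ is $U^{\T}U-\eps\eps^{\T}$. So, by \eqref{rows}, the first block row of $U^{\T}U$ is congruent to $[O,Y_1,O]$ modulo $p$. Therefore $Y_1\in GL_m(\Z_p)$.

\begin{Defi}
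Let $F=F(Y,D)$ be the ideal of $\Z_p[x]$ generated by the $m\times m$ minors of $[Y,D]$, that is, the Fitting ideal of its cokernel. If $m=0$, put $F=\Z_p[x]$.
\end{Defi}

\begin{lemma}\label{same}
$F(Y',D)=F(Y,D)$.
\end{lemma}
\begin{proof}
Put $\tau(S)=\sum_{i\in S}\tau_i$. Up to sign, the maximal minors of $[Y,D]$ are the elements $p^{-\tau(S)}\det D\,\det Y_{S,S'}$, where $S$ and $S'$ are subsets of $\{1,\ldots,m\}$ of equal size. Since $\det Y'_{S',S}=p^{\tau(S')-\tau(S)}\det Y_{S,S'}$, the matrix $[Y',D]$ has the same maximal minors up to sign.
\end{proof}

\begin{lemma}\label{degree}
If $f\in F$ and $\deg f<k$, then $p^{\tau_k}\mid f$.
\end{lemma}
\begin{proof}
There is nothing to prove if $\tau_k=0$, so let $k\le m$ and $\tau_k>0$. We use induction on $m+\sum_i\tau_i$. For its purposes we allow any $\tau_1\ge\cdots\ge\tau_m\ge0$ and any $Y=xY_1+Y_0$ over $\Z_p[x]$ such that $Y_1\in GL_m(\Z_p)$ and $D^{-1}YD$ is integral.

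Suppose that $\tau_m>0$, and let $F^-=F(Y,D/p)$. Every maximal minor of $[Y,D]$ other than $\det Y$ uses a column of $D$. So $f=a\det Y+pb$ with $a\in\Z_p[x]$ and $b\in F^-$. Modulo $p$, the polynomial $\det Y$ has degree $m>\deg f$, which forces $p\mid a$. Thus $f/p\in F^-$, and the induction hypothesis applies.

Suppose that $\tau_m=0$. Write $D=\diag(D^*,I)$, where $D^*$ contains the positive powers of $p$, and let $[Y^*,Y^{**}]$ be the corresponding first block row of $Y$. As $D^{-1}YD$ is integral, $Y^{**}$ is a right multiple of $D^*$. The ideal $F$ is generated by the maximal minors of $[Y^*,Y^{**},D^*]$, so $F=F(Y^*,D^*)$. Moreover $Y_1$ is block triangular modulo $p$, so the leading coefficient of $Y^*$ is invertible. Again the induction hypothesis applies.
\end{proof}

Call a column over $\Z_p[x]$ \emph{adapted} if its first $m$ entries form a $\Z_p[x]$-linear combination of the columns of $[Y,D]$. Call a matrix adapted if all its columns are.

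\begin{lemma}\label{adapted}
If $Z$ and $Z_1$ are adapted square matrices of the same order, then $\det Z\in F$ and $\det(Z+2Z_1)-\det Z\in2F$.
\end{lemma}
\begin{proof}
By the Cauchy--Binet formula, the maximal minors of the first $m$ rows of $Z$ lie in $F$. Laplace expansion along these rows gives $\det Z\in F$. The second claim follows from the first by multilinearity in the columns.
\end{proof}

\subsection{The case that $p$ is odd}

By \eqref{rows}, the matrix defining $g_v$ is adapted, so $g_v\in F$. The same argument, with the second block row in place of the first, gives $g'_v\in F(Y',D)$. Hence $\Lambda\subseteq F$ by Lemma~\ref{same}. Now Lemma~\ref{degree} proves \eqref{key} at $p$.

\subsection{The case $p=2$}

Let $\Omega$ be the alternating matrix which agrees with $M$ above the diagonal. Then $\Omega'=\Delta\Omega\Delta$ is the alternating matrix which agrees with $M'$ above the diagonal. Put
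\[
Z=\Omega\quad(n\text{ even}),\qquad Z=\begin{pmatrix}\Omega&\eps\\-\eps^{\T}&0\end{pmatrix}\quad(n\text{ odd}),\qquad \pi=\Pf Z .
\]
Since $M$ and $M'$ have even diagonal, $\frac12(M\pm\Omega)$ and $\frac12(M'\pm\Omega')$ are integral triangular matrices. The first block row of $\frac12(M-\Omega)$ and the second block row of $\frac12(M'+\Omega')$ are
\begin{equation}\label{rows2}
\Big[\,D\,\frac{M'_{11}-\Omega'_{11}}2\,D,\ O,\ O\,\Big]\qquad\text{and}\qquad
\Big[\,O,\ D\,\frac{M_{22}+\Omega_{22}}2\,D,\ DM_{23}\,\Big].
\end{equation}
In particular, $\frac12(M-\Omega)$, $\Omega$ and $Z$ are adapted.

\begin{lemma}\label{pi}
The polynomial $\pi$ lies in $F$, and its reduction modulo $2$ has degree $h$.
\end{lemma}
\begin{proof}
Expand $\Pf Z$ as a sum over perfect matchings. Group the matchings by the set $S$ of indices in $\{1,\ldots,m\}$ which are matched to indices greater than $m$, and by the set $S'$ of their partners. With $\bar S=\{1,\ldots,m\}\setminus S$, each group contributes a multiple of $\Pf(Z_{\bar S,\bar S})\det Z_{S,S'}$. Since $\Omega_{11}=D\Omega'_{11}D$, this is a multiple of $p^{\tau(\bar S)}\det Z_{S,S'}$. Up to sign, the latter is the determinant of the $m\times m$ matrix formed by the columns $\bar S$ of $D$ and the columns $S'$ of the first block row of $Z$. That matrix is adapted, so $\pi\in F$.

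Modulo $2$, the polynomial $\pi^2$ is the determinant of $x(J-I)+A$, bordered by $e$ if $n$ is odd. Its degree is at most $2h$. The coefficient of $x^{2h}$ is the determinant of a matrix $J-I$ of even order, namely $n$ or $n+1$, and this is odd.
\end{proof}

\begin{lemma}\label{two}
$\Lambda\subseteq(\pi)+2F$.
\end{lemma}
\begin{proof}
By Lemma~\ref{adapted},
\[
g_v\equiv\det\begin{pmatrix}\Omega&\eps\\v^{\T}&0\end{pmatrix}=-v^{\T}(\adj\Omega)\eps\pmod{2F}.
\]
The right side is a multiple of $\pi$, by \eqref{pf1} if $n$ is even and by \eqref{pf2} if $n$ is odd.

For $g'_v$, use the second block row, with $Y'$, $\eps'$ and $-\Omega'$ in place of $Y$, $\eps$ and $\Omega$. The second halves of \eqref{rows} and \eqref{rows2} show that the same argument applies. The ideal $F$ is unchanged by Lemma~\ref{same}. The Pfaffian changes at most by a sign, since $\det\Delta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
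It remains to prove \eqref{key} at $2$. Let $f\in\Lambda$ have degree less than $k\le h$. By Lemma~\ref{two}, we have $f=a\pi+2b$ with $b\in F$. Modulo $2$, the degree of $\pi$ exceeds that of $f$, so $2\mid a$. As $\pi\in F$, we get $f/2\in F$. Lemma~\ref{degree} now gives $2^{\tau_k+1}\mid f$.
\end{proof}

\begin{rem}\label{cyclic}
Regard $\coker W(G)$ as a $\Z[x]$-module, with $x$ acting as $A$. It is the cokernel of $[xI-A,e]$. Its reduction modulo $2$ is isomorphic to the cokernel of $[\Omega,\eps]$ over $\F_2[x]$, which is killed by $\pi$ because of \eqref{pf1}. If this reduction is a cyclic module, its dimension is therefore at most $h$. The dimension is at least $h$ by Theorem~\ref{Main}~(ii) with $Q=I$. So in this case $\rank_2W(G)=\lceil n/2\rceil$.
\end{rem}

\section{Proof of Theorem~\ref{Real}}

Fix a prime $p$. It is easy to realize the required data by $p$-adic matrices, and the task is to turn these into simple graphs. We first show that integer weights can be simulated by long pendant paths. We then pass from $p$-adic lattices to integer weights, and finally write down the lattices.

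\subsection{From weighted graphs to simple graphs}

A \emph{weighted graph} is a symmetric integral matrix $A$ with even diagonal. Its walk-matrix $W(A)$ and controllability are defined as for graphs. Let $C(A)$ be the $\Z[x]$-module $\coker[xI-A,e]=\coker W(A)$.

Below, $\m$ runs over the maximal ideals of $\Z[x]$ which contain $p$. Call a finitely generated $\Z[x]$-module $C$ \emph{locally finite} if all localizations $C_\m$ are finite. Since $C(A)\otimes\Z_p$ is the direct sum of the completions of the $C(A)_\m$, the module $C(A)$ is locally finite exactly when $A$ is controllable. In that case its $p$-part is $\bigoplus_\m C(A)_\m$.

\begin{Defi}
We write $C\sim C'$ if $C$ and $C'$ are locally finite and, for each $\m$, either $C_\m\cong C'_\m$ or both are cyclic modules killed by $2$.
\end{Defi}

This is an equivalence relation on locally finite modules. If $C\sim C'$ are finite with $p$-parts $P$ and $P'$, then $2P\cong2P'$, and $P$ is a cyclic module if and only if $P'$ is. For odd $p$ we simply have $P\cong P'$.

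Define polynomials $U_N$ and $S_N$ by
\begin{equation}\label{rec}
(U_{-1},U_{-2},S_{-1})=(0,-1,0),\qquad U_{N+1}=xU_N-U_{N-1},\qquad S_{N+1}=S_N+U_N .
\end{equation}
For $N\ge1$, $U_N$ is the characteristic polynomial of the path $P_N$. Let $(U,V,S)=(U_N,U_{N-1},S_N)$ with $N\ge-1$. Induction gives $U^2-xUV+V^2=1$ and $(x-2)S=U-V-1$. These imply
\begin{equation}\label{conic}
UV-2S(U-V)+(x-2)S^2=0 .
\end{equation}

Let $M$ be a symmetric matrix and let $c,\eps$ be columns, all over $\Z[x]$. For $N\ge-1$ put
\[
C_N=\coker\begin{pmatrix}M&-c&\eps\\-U_{N-1}c^{\T}&U_N&S_N\end{pmatrix}.
\]
Then
\begin{equation}\label{meaning}
C_{-1}\cong\coker\begin{pmatrix}M&-c&\eps\\-c^{\T}&0&0\end{pmatrix},\qquad
C_N\cong\coker\begin{pmatrix}M&-ce_N^{\T}&\eps\\-e_Nc^{\T}&xI-A(P_N)&e\end{pmatrix}\quad(N\ge1).
\end{equation}
Indeed, in the last module the first $N-1$ relations of the path say that its $j$-th generator is $U_{j-1}$ times its first one. So $C_N$ describes a pendant path with $N$ vertices, attached by the weights $c$. The next lemma says that a long path can imitate a path with $-1$ vertices.

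\begin{lemma}\label{path}
Put $\phi=\det M$, $\gamma=c^{\T}(\adj M)c$, $\eta=\eps^{\T}(\adj M)c$ and
\[
\Theta=\gamma\phi+2\eta(\gamma-\phi)+(x-2)\eta^2 .
\]
Suppose that $C_{-1}$ is locally finite, that $\phi\not\equiv0\pmod p$, and that some coefficient of $\Theta$ is congruent to $2$ modulo $2p$. Then $C_N\sim C_{-1}$ for some $N\ge1$.
\end{lemma}
\begin{proof}
We have $\Theta=\Theta_1$ or $\Theta=2\Theta_1$ for some $\Theta_1\in\Z[x]$ which is nonzero modulo $p$. The set $\mathcal{Z}$ of those $\m$ which contain $\phi\Theta_1$ is finite and does not depend on $N$.

Let $N\ge-1$ and $(U,V,S)=(U_N,U_{N-1},S_N)$. The module $C_N$ is generated by the entries of a column $y$ and one more element $w$, subject to
\[
My=Vcw,\qquad c^{\T}y=Uw,\qquad \eps^{\T}y=-Sw .
\]
Thus $\phi y=V(\adj M)cw$, and so $(\phi U-V\gamma)w=0$ and $(\phi S+V\eta)w=0$. Multiplying \eqref{conic} by $\phi^2w$, we obtain $V^2\Theta w=0$.

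Let $\m\notin\mathcal{Z}$. Then $(C_N)_\m$ is generated by $w$. If $V\notin\m$, then $2w=0$ in $(C_N)_\m$. If $V\in\m$, then $U\notin\m$, so $\phi U-V\gamma\notin\m$ and $w=0$. In both cases $(C_N)_\m$ is cyclic and killed by $2$. This holds in particular for $N=-1$. If $N>\deg\phi+1$, then $\phi U-V\gamma$ is nonzero modulo $p$, because $V$ is monic of degree $N-1$ and is prime to $U$ modulo $p$. For such $N$, the module $(C_N)_\m$ is therefore finite.

Choose $j$ with $\m^j(C_{-1})_\m=0$ for all $\m\in\mathcal{Z}$. The recurrence \eqref{rec} is invertible, so $(U_N,U_{N-1},S_N)$ is purely periodic modulo the ideal $\prod_{\m\in\mathcal{Z}}\m^{j+1}$, which has finite index. Take $N>\deg\phi+1$ congruent to $-1$ modulo the period. For $\m\in\mathcal{Z}$ we then have $C_N/\m^{j+1}C_N\cong C_{-1}/\m^{j+1}C_{-1}$, and this module is killed by $\m^j$. By Nakayama's lemma, $\m^j(C_N)_\m=0$. Hence $(C_N)_\m\cong(C_{-1})_\m$.
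\end{proof}

\begin{lemma}\label{move}
Let $A^*$ be a controllable weighted graph of order $n$, and let $c,d\in\Z^n$ satisfy $e^{\T}d\equiv d^{\T}d\equiv1\pmod{2p}$. To $A=A^*+cd^{\T}+dc^{\T}$ add two adjacent vertices $v$ and $v'$, joined to the old vertices by the weights $c$ and $d$ respectively, and attach a pendant path to each of $v$ and $v'$. For suitable lengths of the paths, the resulting weighted graph $A'$ satisfies $C(A')\sim C(A^*)$.
\end{lemma}
\begin{proof}
Put $\sigma=e^{\T}d$ and $s=d^{\T}d$. We first apply Lemma~\ref{path} to
\[
M=\begin{pmatrix}xI-A&-d\\-d^{\T}&0\end{pmatrix},\qquad \tilde c=\binom c1,\qquad\eps=\binom e0 .
\]
In the presentation \eqref{meaning} of $C_{-1}$, the last two generators equal $-c^{\T}y$ and $-d^{\T}y$, where $y$ is the column of the first $n$ generators. Eliminating them leaves the relations $(xI-A^*)y=0$ and $e^{\T}y=0$. So $C_{-1}\cong C(A^*)$.

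We have $\phi=-sx^{n-1}+\cdots$, which is nonzero modulo $p$. As $x\to\infty$, the last entry of $M^{-1}\tilde c$ is $-x/s+O(1)$, and its other entries form the vector $-d/s+O(1/x)$. Hence $\gamma=x^n+\cdots$ and $\eta=\sigma x^{n-1}+\cdots$. The coefficient of $x^{2n-1}$ in $\Theta$ is $-s+2\sigma+\sigma^2\equiv2\pmod{2p}$. So $C_N\sim C(A^*)$ for some $N\geq 1$.

Let $A_1$ be obtained from $A$ by attaching $P_N$ at its end $v$ by the weights $c$. Its order is $n_1=n+N$. By \eqref{meaning}, the module $C_N$ just found is the module $C_{-1}$ for the data $xI-A_1$, $d+e_v$ and $e$. For these data,
\[
\phi=x^{n_1}+\cdots,\qquad\gamma=(s+1)x^{n_1-1}+\cdots,\qquad\eta=(\sigma+1)x^{n_1-1}+\cdots .
\]
The coefficient of $x^{2n_1-1}$ in $\Theta$ is $s+\sigma^2\equiv2\pmod{2p}$. A second application of Lemma~\ref{path} produces the path ending at $v'$.
\end{proof}

We combine this with the switching of Wang, Qiu and Hu~\cite{WQH}. Let $q_1,\ldots,q_k>1$ be powers of $p$. Among the $n$ vertices, fix disjoint \emph{cells} of sizes $2q_1,\ldots,2q_k$, each divided into two equal halves. The other vertices are \emph{outer}. Let $z_i$ be the vector which is $1$ and $-1$ on the two halves of the $i$-th cell and $0$ elsewhere. The matrix
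\begin{equation}\label{Q}
Q=I-\sum_{i=1}^k\frac{z_iz_i^{\T}}{q_i}
\end{equation}
is regular and orthogonal. We have
\[
\mathcal{L}:=\Z^n\cap Q\Z^n=\{c\in\Z^n: q_i\mid z_i^{\T}c\text{ for all }i\},\qquad T(Q)\cong\bigoplus_i\Z/q_i .
\]
Let $\mathcal{S}$ be the additive group generated by the matrices $cd^{\T}+dc^{\T}$ with $c,d\in\mathcal{L}$. Assume that $k\le p$. Let $A_0$ be the adjacency matrix of a graph which is $(i-1)$-regular and bipartite between the halves of the $i$-th cell, and has no other edges. Then $A_0z_i=(1-i)z_i$, and so $Q^{\T}A_0Q=A_0$.

\begin{lemma}\label{simple}
Suppose that there are at least $4p$ outer vertices. Let $A^*\in A_0+\mathcal{S}\otimes\Z_p$ satisfy $\det W(A^*)\ne0$. Then there is a controllable simple graph $G$, with the same cells and possibly more outer vertices, such that $C(A(G))\sim\Z_p^n/W(A^*)\Z_p^n$ and the matrix \eqref{Q} lies in $\mathcal{Q}(G)$.
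\end{lemma}
\begin{proof}
A $p$-adically small change of $A^*$ affects neither the lattice $W(A^*)\Z_p^n$ nor the action of $x$ on the quotient. So we may assume that $A^*\in A_0+\mathcal{S}$. Whenever vertices are added below, they are outer, and $A_0$ and all vectors chosen earlier are padded with zeros.

On the union of the cells, $A_0-A^*$ is a sum of terms $cd^{\T}+dc^{\T}$ with $c,d\in\mathcal{L}$ supported on the cells. Since $e^{\T}d\equiv d^{\T}d\pmod2$, we can achieve $e^{\T}d\equiv d^{\T}d\equiv1\pmod{2p}$ by giving $d$ fewer than $2p$ outer entries $1$ and fewer than $2p$ outer entries $-1$. Apply Lemma~\ref{move} to these terms one after another. The result is a weighted graph $A_1$ with $C(A_1)\sim C(A^*)$. It agrees with $A_0$ on the union of the cells, and its outer columns lie in $\mathcal{L}$.

The lattice $\mathcal{L}$ is generated by the set $\mathcal{C}$ of indicator vectors of the following sets: an outer vertex, two vertices in opposite halves of a cell, and a half of a cell. For $c\in\mathcal{C}$, the vector $Q^{\T}c$ is again a $(0,1)$-vector. The matrix $A_0-A_1$ is an integral combination of matrices $ce_j^{\T}+e_jc^{\T}$ with $c\in\mathcal{C}$ and $j$ outer. After a $p$-adically small change of $A_1$, all coefficients are nonnegative. Apply Lemma~\ref{move} with $d=e_j$ to each term, as many times as its coefficient says.

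In the end, the vertices of $A_1$ induce $A_0$, and all edges added in this second stage have weight $1$. So we have a simple graph $G$. The indicator vector of the neighbours of an outer vertex in the cells is zero or lies in $\mathcal{C}$. Hence $Q^{\T}A(G)Q$ is the adjacency matrix of a graph.
\end{proof}

\subsection{From $p$-adic lattices to graphs}

Congruences modulo $2$ are now read in $\Z_p$, so they are vacuous for odd $p$.

\begin{Defi}
A \emph{block} $(L,X,\eps)$ consists of a free $\Z_p$-module $L$ of finite rank with a unimodular symmetric bilinear form, a self-adjoint endomorphism $X$ of $L$, and a vector $\eps\in L$, such that
\[
\langle v,v\rangle\equiv\langle\eps,v\rangle\quad\text{and}\quad\langle Xv,v\rangle\equiv0\pmod 2\qquad\text{for all }v\in L .
\]
Its \emph{module} is $L/\Z_p[X]\eps$. A \emph{$(q,\theta)$-vector} is a vector $u\in L\setminus pL$ with $Xu=\theta u$, $\langle u,u\rangle=0$ and $q\mid\langle\eps,u\rangle$.
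\end{Defi}

\begin{lemma}\label{embed}
For every block there are an integer $N$ and a linear map $\iota:L\to\Z_p^N$ with $\iota(v)^{\T}\iota(w)=\langle v,w\rangle$ and $e^{\T}\iota(v)=\langle\eps,v\rangle$. If $u$ is a $(q,\theta)$-vector, where $q>1$ is a power of $p$, then we can also achieve $\iota(u)\equiv z\pmod q$, where $z$ consists of $q$ entries $1$, $q$ entries $-1$, and zeros.
\end{lemma}
\begin{proof}
Let $\Gamma$ be a symmetric matrix and $g$ a vector over $\Z_p$, with $\Gamma_{jj}\equiv g_j\pmod2$. We claim that $(\Gamma,g)$ is a finite sum of pairs $(\rho\rho^{\T},\rho)$ with $\rho$ integral. Subtracting such a pair preserves the congruences. Using $\rho=\Gamma_{ij}e_i+e_j$ for $i<j$, we make $\Gamma$ diagonal. Then, using multiples of the $e_j$, we make $g=0$. Now each $\Gamma_{jj}/2$ lies in $\Z_p$, so it is a sum of four squares $r_i^2$ by Lagrange's theorem and compactness. The vectors $\pm r_ie_j$ complete the decomposition. Taking the $\rho^{\T}$ as the rows of $\iota$ proves the first assertion.

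For the second, extend $u$ to a basis $u,v_2,v_3,\ldots$ of $L$. Write $\langle\eps,u\rangle=q\beta$ and put $\mu=-1-q\beta/2\in\Z_p$. Define $\iota_0:L\to\Z_p^{2q}$ by $\iota_0(u)=z+q\mu e_1$ and $\iota_0(v_j)=\langle u,v_j\rangle e_2$, where the first two entries of $z$ are $1$. Consider the remainders
\[
\Gamma(v,w)=\langle v,w\rangle-\iota_0(v)^{\T}\iota_0(w),\qquad g(v)=\langle\eps,v\rangle-e^{\T}\iota_0(v).
\]
We have $\Gamma(u,u)=q^2(\beta-\mu^2)$, $\Gamma(u,v_j)=0$ and $g(u)=q(\beta-\mu)$. So the claim applies to $(\Gamma,g)$ in the basis $u/q,v_2,v_3,\ldots$. It gives a map $\iota_1$ with $\iota_1(u)\equiv0\pmod q$, and we take $\iota=(\iota_0,\iota_1)$.
\end{proof}

\begin{lemma}\label{filler}
Let $L$ be a unimodular $\Z_p$-lattice of rank $2r$, and let $\eps\in L\setminus pL$ satisfy $\langle v,v\rangle\equiv\langle\eps,v\rangle\pmod2$ for all $v$. Then there is a block $(L,X,\eps)$ whose module is cyclic and killed by $2$, and such that modulo $p$ all irreducible factors of the characteristic polynomial of $X$ have degree at least $r$.
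\end{lemma}
\begin{proof}
Self-adjoint maps correspond to symmetric bilinear forms, so they can be lifted from $L/pL$ to $L$.

Let $p$ be odd. The forms $\operatorname{Tr}(\alpha vw)$ on $\F_{p^{2r}}$, with $\alpha\ne0$, realize both discriminants, because the norm is surjective. So one of them is isometric to $L/pL$. Let $X$ lift the multiplication by a generator of the field. Its characteristic polynomial is irreducible modulo $p$, so the module is zero.

Let $p=2$. The form on $L/2L$ is not alternating, so it has an orthonormal basis, in which $\eps$ reduces to $e$. The matrix $I+J$ defines a symplectic form $\omega$ with $\omega(e,v)=e^{\T}v$. Choose a monic $f=\sum_lf_lx^l\in\Z[x]$ of degree $r$ which is irreducible modulo $2$, and let $K$ be its companion matrix. Let $Y$ act on $L/2L$ as $\diag(K,K^{\T})$ in a symplectic basis. Then $Y$ is self-adjoint for $\omega$, and $\omega(v,Y^iv)=0$ for all $v$ and $i$. The space $R=\F_2[Y]e$ has dimension $r$, and it is totally isotropic for both forms.

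In the orthonormal basis, $\bar X=(I+J)Y$ is an alternating matrix. It agrees with $Y$ both on $R$ and modulo $R$. So every self-adjoint lift $X$ of $\bar X$ gives a block, with characteristic polynomial $f^2$ modulo $2$. Modulo $2$, its module is the simple module $(L/2L)/R$. By Nakayama's lemma, the module is generated by any vector whose reduction is not in $R$.

Write $f(X)\eps=2w$. If the reduction of $w$ is not in $R$, then the module is killed by $2$ and we are done. Otherwise choose $v\in L$ with $\langle v,X^j\eps\rangle$ even for $0\le j<r-1$ and odd for $j=r-1$. The reduction of $v$ is not in $R$, as $R$ is totally isotropic. Replacing $X$ by $X+2\langle v,\cdot\rangle v$ changes $w$, modulo $2$, by
\[
\sum_lf_l\sum_{i+j=l-1}\langle v,X^j\eps\rangle X^iv\equiv v .
\]
This brings us to the previous case.
\end{proof}

\begin{lemma}\label{assemble}
Let $(L_i,X_i,\eps_i)$, $0\le i\le k$, be blocks with finite modules $C_i$, where $L_0$ may be zero. Suppose that their characteristic polynomials are pairwise coprime modulo $p$. Suppose also that for $i\ge1$ the $i$-th block has a $(q_i,1-i)$-vector $u_i$, where $q_i>1$ is a power of $p$. If $p=2$, assume that $k=1$. Then there are a controllable graph $G$ with $C(A(G))\sim\bigoplus_iC_i$ and a matrix $Q\in\mathcal{Q}(G)$ with $T(Q)\cong\bigoplus_{i\ge1}\Z/q_i$.
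\end{lemma}
\begin{proof}
Coprimality gives $k\le p$. Use Lemma~\ref{embed} to place the blocks in $\Z_p^n$ on disjoint sets of coordinates, with $u_i\equiv z_i\pmod{q_i}$. Leave at least $4p$ coordinates unused. Choose their number so that the orthogonal complement $L_*$ of the $L_i$ has rank $2r$, with $r$ larger than the ranks of the $L_i$.

Since the $L_i$ are unimodular, $\Z_p^n$ is the orthogonal sum of the $L_i$ and $L_*$, and $e=\sum_i\eps_i+\eps_*$ with $\eps_*\in L_*$. The vector $\eps_*$ equals $1$ at the unused coordinates. So Lemma~\ref{filler} gives a block $(L_*,X_*,\eps_*)$. Let $A^*$ be the matrix of the direct sum of the $X_i$ and $X_*$. It is symmetric with even diagonal. By coprimality, $\Z_p^n/W(A^*)\Z_p^n$ is the direct sum of the modules of all the blocks, and these are supported at different ideals $\m$. Thus $\Z_p^n/W(A^*)\Z_p^n\sim\bigoplus_iC_i$.

By Lemma~\ref{simple}, it remains to check that $A^*-A_0\in\mathcal{S}\otimes\Z_p$. Put $\theta_i=1-i$, which lies in $2\Z_p$. Write $\zeta_i=u_i/q_i=z_i/q_i+y_i$, where $y_i$ is integral. Then
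\[
(A^*-A_0)\zeta_i=-(A_0-\theta_iI)y_i
\]
is integral and is supported on the coordinates of the $i$-th block. Hence $\zeta_j^{\T}(A^*-A_0)\zeta_i$ is zero for $j\ne i$. For $j=i$ it equals $-y_i^{\T}(A_0-\theta_iI)y_i$, which is even. So the bilinear form $A^*-A_0$ is integral and even on $\Z_p^n+\sum_i\Z_p\zeta_i$, which is the dual lattice of $\mathcal{L}\otimes\Z_p$. Expanding the form in a basis of $\mathcal{L}$ shows that it lies in $\mathcal{S}\otimes\Z_p$.
\end{proof}

\subsection{The blocks}

We use two constructions. First, let $a\ge b\ge0$ and $b\le s\le(a+b)/2$ be integers. Let $L$ have a basis $u,v$ with $\langle u,u\rangle=\langle v,v\rangle=0$ and $\langle u,v\rangle=1$, and put
\begin{equation}\label{plane}
Xu=\theta u,\qquad Xv=\theta v+p^{a+b-2s}u,\qquad\eps=p^bu+p^sv .
\end{equation}
The matrix $[\eps,(X-\theta)\eps]$ has determinant $-p^{a+b}$, and its entries have greatest common divisor $p^b$. So the module has $p$-type $(a,b)$. The vector $u$ is a $(p^t,\theta)$-vector for all $t\le s$.

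Second, let $\phi\in\Z_p[x]$ have a unit leading coefficient. On $\Z_p[x]/(\phi)$ take the \emph{residue form} $\langle f,g\rangle=\Res(fg/\phi)$, where $\Res$ is the coefficient of $x^{-1}$ in the expansion at infinity. Its Gram matrix is anti-triangular with units on the antidiagonal, so it is unimodular. Multiplication by $x$ is self-adjoint.

\begin{proof}[Proof of Theorem~\ref{Real}~(i)]
For $1\le i\le k$, use \eqref{plane} with $\theta=1-i$, with $a\geq b$ the parts $\lambda_{a_i}$ and $\lambda_{b_i}$, and with $s=\lfloor(a+b)/2\rfloor$. This block has a $(p^{t_i},1-i)$-vector. If all other parts of $\lambda$ vanish, take $L_0=0$.

Otherwise $p>k$. Let $m_1\le\cdots\le m_r$ be the column lengths of the partition formed by the other parts, and let $m_0=0$. Define
\[
g_{-1}=0,\qquad g_0=1,\qquad g_j=x^{m_j-m_{j-1}}g_{j-1}+pg_{j-2},\qquad R_j=\Z_p[x]/(g_j,pg_{j-1}).
\]
Then $g_j$ has degree $m_j$, and $g_j\equiv x^{m_j}\pmod p$. Thus $R_j/pR_j$ has dimension $m_j$, and $pR_j\cong\Z_p[x]/(g_j,g_{j-1})=R_{j-1}$. So the $p$-type of $R_r$ has the columns $m_1,\ldots,m_r$. Let $L_0=\Z_p[x]/(g_r)$ with the residue form, let $X_0$ be the multiplication by $x-k$, and let $\eps_0=pg_{r-1}$. As a group, the module of this block is $R_r$.

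Modulo $p$, each block has a single eigenvalue, and these eigenvalues are distinct. Lemma~\ref{assemble} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Real}~(ii)]
We apply Lemma~\ref{assemble} to a single block with a $(2^t,0)$-vector and with module $C$. The $2$-part of $\coker W(G)$ has at least $h\ge2$ cyclic factors. So $v_2(d_n)=a$ and $v_2(d_{n-1})=b$ as soon as the $2$-type of $2C$ begins with $a-1,b-1$.

We start with the second assertion. Write $a-b=2s+\rho$ with $\rho\in\{0,1\}$, so that $t=b-1+s\ge1$. Put
\[
f=x^2(x-2^s+2^\rho),\qquad\eps=f+2^{b-1}(x-2^s),\qquad\phi=x\eps(\eps+2^t)+2f .
\]
Then $\eps(0)=-2^t$. So $\phi$ is monic, is divisible by $x^2$, and is congruent to $x\eps^2$ modulo $2$. Let $L=\Z_2[x]/(\phi)$ with the residue form, and let $X$ be the multiplication by $x$. Modulo $2$, both $\langle g,g\rangle$ and $\langle\eps,g\rangle$ equal the constant term of the expansion of $g/\eps$ at infinity, while $\langle Xg,g\rangle\equiv\Res\big((g/\eps)^2\big)\equiv0$. Hence $(L,X,\eps)$ is a block.

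The vector $u=\phi/x$ satisfies $Xu=0$, $\langle u,u\rangle=\Res(\phi/x^2)=0$ and $\langle\eps,u\rangle=\eps(0)$. So it is a $(2^t,0)$-vector. The module is $C=\Z_2[x]/(\eps,2f)$, and
\[
2C\cong\Z_2[x]/(\eps,f)=\Z_2[x]/\big(f,\,2^{b-1}(x-2^s)\big).
\]
As $f(2^s)=2^{a-b}$, multiplication by $x-2^s$ on $\Z_2[x]/(f)$ has the SNF $\diag(1,1,2^{a-b})$. So $2C$ has $2$-type $(a-1,b-1,b-1)$. Since $C$ is a cyclic module, Remark~\ref{cyclic} gives $\rank_2W(G)=\lceil n/2\rceil$.

If $a=b$, the two values of $t$ agree, and the first assertion follows. If $a>b$, use \eqref{plane} with $\theta=0$ and $s=\lfloor(a+b-1)/2\rfloor$. This is a block, since $s\ge b\ge1$ and $a+b-2s\ge1$.
\end{proof}

\section{An example}

In view of Corollary~\ref{exact}, one may hope that at an odd prime the condition in Theorem~\ref{Main}~(ii) is the only relation between $\coker W(G)$ and $T(Q)$. We show that this is false. Let $k\ge2$ and $t\ge3k$, and put
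\[
\lambda=(2t,2t-1,\ldots,2t-k+1,\ 3k-3,\ldots,6,3,0),\qquad T=\bigoplus_{r=0}^{k-1}\Z/p^{t+r}.
\]
The group $\Z/p^{2t-r}\oplus\Z/p^{3r}$ is the cokernel of $\left(\begin{smallmatrix}p^{t+r}&p^{3r}\\0&p^{t+r}\end{smallmatrix}\right)$. So, for every $p$, the $p$-group of type $\lambda$ is an extension of $T$ by $T$.

\begin{prop}\label{counter}
Let $p$ be an odd prime. There are a graph $G$ of $p$-type $\lambda$ and a matrix $Q\in\mathcal{Q}(G)$ such that $T(Q)$ has $p$-part $T$ if and only if $p\ge k$.
\end{prop}
\begin{proof}
If $p\ge k$, apply Theorem~\ref{Real}~(i) to the pairs of parts $(2t-r,3r)$.

Conversely, let $G$ and $Q$ be given. The subgroup in Lemma~\ref{stack} is a $\Z[x]$-submodule of $\coker W(G)$, since $Q\Z^n$ is $A$-invariant. Its $p$-part has order $|T|$ and maps onto $T$ by Theorem~\ref{Main}~(i), so it is isomorphic to $T$. Let $E$ be the Pontryagin dual of the $p$-part of $\coker W(G)$. Then $E$ has $p$-type $\lambda$, and it has a submodule $K$ with $K\cong E/K\cong T$ as groups.

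Moreover, $E$ is a cyclic module. Indeed, it is a quotient of $\operatorname{Hom}(W(G)\Z^n,\Z)$. The module $W(G)\Z^n$ is $\Z[x]$ modulo the characteristic polynomial of $A$, and the residue form identifies it with its dual.

Put $D=\diag(p^t,\ldots,p^{t+k-1})$. As a group, $E$ is the cokernel of a matrix $\left(\begin{smallmatrix}D&O\\-Y&D\end{smallmatrix}\right)$ over $\Z_p$, with $K$ generated by the last $k$ coordinates. The type of $E/p^tE$ shows that $Y$ has the SNF $\diag(1,p^3,\ldots,p^{3k-3})$. Put $N=D^{-1}YD^{-1}$. For $s\ge t+k-1$, the class of $\binom\alpha\beta$ is killed by $p^s$ if and only if $p^sN\alpha$ is integral. The type of $p^{t+k-1}E$ therefore shows that
\[
N=U\diag(p^{-2t},p^{-2t+1},\ldots,p^{-2t+k-1})V\qquad\text{with }U,V\in GL_k(\Z_p).
\]

The least valuation of an $r\times r$ minor is $-2rt+\binom r2$ for $N$, and $3\binom r2$ for $Y=DND$. A product of $r$ distinct diagonal entries of $D$ has valuation at least $rt+\binom r2$, with equality only for the first $r$ entries. So the leading $r\times r$ minor of $N$ has the least possible valuation. By the Cauchy--Binet formula, the leading $r\times r$ minor of $V$ is a unit.

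Consider the cyclic module $\bar E=E/(K+pE)=\F_p^k$. The span $F_r$ of its first $r$ basis vectors is a submodule, being the image of the elements of $E/K$ killed by $p^{t+r-1}$. For $0\le r<k$, the kernel $F'_r$ of the first $r$ rows of $V$ modulo $p$ is also a submodule, being the image of the elements of $E$ killed by $p^{2t-r}$. We have just shown that $F_r\cap F'_r=0$. Hence $\bar E$ is the direct sum of the $k$ invariant lines $F_{r+1}\cap F'_r$. Since $\bar E$ is cyclic, $x$ acts on these lines by distinct elements of $\F_p$. Thus $p\ge k$.
\end{proof}

In particular, the condition $p\ge k$ in Theorem~\ref{Real}~(i) cannot be dropped.

\section{Conclusions}

We have extended the bound of Qiu, Wang, Wang and Zhang from the level of $Q$ to its whole Smith Normal Form, and removed all assumptions on the graph. For every odd prime $p$ and every $p$-type of the walk-matrix, the resulting bounds on $\ell_k$ and $\ell_1\cdots\ell_k$ are attained by simple graphs whenever $k<p$. This covers $\ell_1$ and $\ell_2$ at all odd primes.

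Three questions remain open. We do not know whether Corollary~\ref{exact} holds for $k\ge p$. At the prime $2$, we have proved optimality only for the level, as a function of the last two invariant factors, and the other invariant factors may impose further restrictions. Finally, we have not classified all pairs of Smith Normal Forms of $W(G)$ and $Q$ which occur together. By Proposition~\ref{counter}, such a classification must depend on the prime, even among odd primes.

\end{document}
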